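\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pb}{\ar[dr, phantom, very near start, "\ulcorner"]}

\title{Costello's pushforward formula: a proof by lifting arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Costello's pushforward formula for virtual fundamental classes, in the corrected and generalized form due to Herr and Wise. Their purity hypothesis lets us write the fundamental cycle of a deformation space, locally, as a combination of arcs. The formula then follows from additivity of length.
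\end{abstract}

\maketitle

\section{Introduction}

A proper morphism of varieties of degree $d$ multiplies fundamental cycles by $d$. It does the same to the cycles of the normal cones of a subscheme and its preimage \cite[Proposition~4.2(a) and its proof]{Fulton}. Virtual fundamental classes are made from normal cones, and Costello \cite[Theorem~5.0.1]{Costello} proposed the corresponding rule for them. We prove the version of Herr and Wise \cite[Theorem~1.1]{HW}:

\begin{theorem}[Costello, Herr--Wise]\label{thm:main}
Consider a cartesian square of algebraic stacks
\begin{equation}\label{eqn:square}
\begin{tikzcd}
X' \ar[r, "f"] \ar[d, "p'", swap] \pb & X \ar[d, "p"] \\
Y' \ar[r, "g", swap] & Y
\end{tikzcd}
\end{equation}
with the following properties:
\begin{enumerate}
\item the stacks $X$ and $X'$ are Deligne--Mumford;
\item the Artin stacks $Y$ and $Y'$ are equidimensional, with $\dim Y=\dim Y'$;
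\item the map $g$ is of Deligne--Mumford type and has pure degree $d$ along $p$;
\item the map $f$ is proper;
\item $E$ is a perfect relative obstruction theory for $p$, and $p'$ is equipped with its pullback $E'$.
\end{enumerate}
The virtual classes then satisfy $f_*[X'/Y']^{\vir}=d\,[X/Y]^{\vir}$.
\end{theorem}

Pure degree is recalled in Definition~\ref{def:purity}. It does not require $g$ to be proper. When $g$ is proper, one can instead try to commute $g_*$ with virtual pullback. Manolache does this for projective $g$ and for proper maps of Deligne--Mumford stacks \cite[Proposition~5.29 and Remark~5.30]{Manolache}, and Poma for stacks with quasifinite diagonal \cite[\S5]{Poma}. The recent results \cite[Theorem~B.0.1]{HHS} and \cite[Proposition~2.19]{CI} cover proper $g$ when $Y$ is stratified by global quotients. All of these need $g_*$ to exist on Chow groups. As far as we know, the only earlier argument for the general statement is that of \cite{HW}.

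Herr and Wise pull the map of deformations to the normal cone back to a discrete valuation ring and study the resulting stack. They prove it proper by following valuations through blowups, argue that it is flat, split off a finite flat cover from an \'etale atlas, and compare ranks on the two fibers. In Section~\ref{sec:arcs} we only lift one arc through each generic point of the source. The fundamental cycle is a linear combination of these arcs, and such a relation survives passage to the special fiber. There is no flatness to prove and no finite flat atlas to construct, and properness is read off from the Rees algebras. The argument is also the same whether or not the deformation space is normal, whereas the flatness step can fail when it is not (Remark~\ref{rem:flat}).

\subsection{Acknowledgments}

The theorem is not new, and neither is the frame of the proof. From \cite{HW} we take the local reduction, the idea of testing purity at a generic point of the cone inside the deformation space, and the passage from cones to virtual classes. Identity~\eqref{eqn:length} is \cite[Lemma~A.2.7]{Fulton}; we include its proof. The device of computing on a stack through schemes finite over it is familiar from \cite{Vistoli}. Our contribution is the argument in Steps~2 and~3 of Proposition~\ref{prop:cones}. No result of \cite{HW} is assumed.

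\subsection{Conventions}

Stacks are locally noetherian and quasiseparated, morphisms in \eqref{eqn:square} are locally of finite type, and finite morphisms are representable. Cycles have rational coefficients; Appendix~\ref{sec:degree} recalls the standard definitions. Virtual classes are formed over a field, as in \cite{BF, Kresch}. The field is arbitrary, and Lemma~\ref{lem:relations} and Proposition~\ref{prop:cones} do not need one.

\section{Arcs and the pushforward formula}\label{sec:arcs}

The generic degree of $g$ alone does not control the degree of $f$.

\begin{example}[{\cite[Examples~2.1 and~2.2]{HW}}]\label{ex:counter}
Take $X=\{0\}$ in $Y=\mathbb A^1$. Doubling the origin of $Y$ adds a point over $X$ without changing the generic degree. Adjoining a disjoint copy of $\mathbb A^1\setminus\{0\}$ raises the generic degree without adding a point over $X$. An arc through the origin has too many lifts in the first case and too few in the second.
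\end{example}

\begin{definition}[{\cite[Definition~2.3]{HW}}]\label{def:purity}
An \emph{arc} in $Y$ is a map $S\to Y$ from the spectrum of a discrete valuation ring. It is \emph{centered on $X$} if its closed point lands in $p(X)$. The map $g$ is \emph{pure along $p$} if $Y'\times_Y S\to S$ is proper for every arc centered on $X$. It has \emph{pure degree $d$ along $p$} if it also has degree $d$ over every generic point of $Y$ (Definition~\ref{def:degree}).
\end{definition}

We produce arcs with two textbook facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{fact:normalize} The integral closure of a one-dimensional complete noetherian local domain in a finite extension of its fraction field is a complete discrete valuation ring, finite over that domain \cite[$0_{\mathrm{IV}}$, 23.1.5--6]{EGA}.
\item\label{fact:valuative} (Valuative criterion.) Let $P$ be a Deligne--Mumford stack proper over a complete discrete valuation ring $R$ with fraction field $K$. Every $K$-point of the $R$-stack $P$ extends over the integral closure of $R$ in some finite extension of $K$ \cite[Theorem~4.19]{DM}.
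\end{enumerate}

The only computation we need says that linear relations among finite maps specialize.

\begin{lemma}\label{lem:relations}
Let $Z$ be a noetherian Deligne--Mumford stack of dimension at most one, and let $\sigma_i:Z_i\to Z$, $0\le i\le r$, be finite morphisms. Let $t$ be a function on $Z$ that is a nonzerodivisor on $Z$ and on each $Z_i$, with zero locus $D_i\subseteq Z_i$. For rational numbers $a_i$,
\[
\sum a_i\,\sigma_{i*}[Z_i]=0 \quad\Longrightarrow\quad \sum a_i\,\sigma_{i*}[D_i]=0.
\]
\end{lemma}

\begin{proof}
To find the coefficient of a point where $t=0$, replace $Z$ by the spectrum of the local ring $B$ of an \'etale chart at that point. Then $\dim B=1$, the ring $B/tB$ is artinian, and $Z_i=\Spec N_i$ with $N_i$ finite over $B$. Write $\ell$ for length, and for a finite $B$-module $N$ put
\[
e(N)=\ell_B(N/tN)-\ell_B\bigl(\ker(t:N\to N)\bigr).
\]
This is additive in exact sequences by the snake lemma, and it vanishes on the residue field. Filtering $N$ with quotients of the form $B/\pp$, $\pp$ prime, therefore gives
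\begin{equation}\label{eqn:length}
e(N)=\sum_{\pp\text{ minimal}}\ell_{B_\pp}(N_\pp)\,e(B/\pp).
\end{equation}
The hypothesis says $\sum a_i\,\ell_{B_\pp}(N_{i,\pp})=0$ for each minimal $\pp$, so $\sum a_i\,e(N_i)=0$. Finally, $e(N_i)=\ell_B(N_i/tN_i)$ is the coefficient of the closed point in $\sigma_{i*}[D_i]$.
\end{proof}

\begin{proposition}\label{prop:cones}
Under hypotheses (1) and (3) of Theorem~\ref{thm:main}, the morphism of relative intrinsic normal cones $C_{X'/Y'}\to C_{X/Y}$ has degree $d$.
\end{proposition}

\begin{proof}
\textit{Step 1: The local picture.}
By construction, $C_{X/Y}$ has a smooth cover by ordinary normal cones $C_{U/V}$, where $U\subseteq V$ is a closed embedding of affine schemes lifting $p$, with $U$ \'etale over $X$ and $V$ smooth over $Y$ \cite[\S7]{BF}. This chart pulls back to the normal cone of $U\times_Y Y'$ in $V\times_Y Y'$, because over $U$ both intrinsic cones are the quotients of the ordinary ones by $T_{V/Y}$. The hypotheses pass to $U\subseteq V$, so assume $Y=\Spec A$ and $X=\Spec A/I$. Now $Y'$ is Deligne--Mumford.

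Call the two cones $C$ and $C'$, and let $\pi:M'\to M$ be the map between the deformation spaces
\[
M=\Spec A[t,\,I/t],\qquad M'=\Spec_{Y'}\OO_{Y'}[t,\,I\OO_{Y'}/t].
\]
Both algebras are formed inside the Laurent polynomials in $t$. It is immediate that
\begin{enumerate}[label=(\alph*)]
\item\label{it:t} $t$ is a nonzerodivisor on $M$ and $M'$, with zero loci $C$ and $C'$;
\item\label{it:closed} $M'$ is a closed substack of $M\times_Y Y'$, since $t$ and $I/t$ generate its algebra over $\OO_{Y'}$;
\item\label{it:degree} $\pi$ has degree $d$, since it equals $g\times\mathrm{id}$ over the dense open subset $\{t\neq0\}=Y\times\Gm$.
\end{enumerate}

Fix a generic point $\xi$ of $C$ and pull everything back to $\Spec\widehat\OO_{M,\xi}$, keeping the notation. Completion is flat, so \ref{it:t}--\ref{it:degree} persist. The cone $C$ becomes the artinian scheme $\Spec\OO_{C,\xi}$, so the degree of $C'$ over $\xi$ is unchanged. By the principal ideal theorem, $M$ is now the spectrum of a complete local ring of dimension one.

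\smallskip
\textit{Step 2: Lifting arcs.}
The generic points of $M'$ lie over those of $M$ by \ref{it:t}, so by \ref{it:degree} there are finitely many, say $z_1,\dots,z_r$. Represent $z_i$ by a map $\Spec K\to M'$, with $K$ finite over the residue field of $\pi(z_i)$. Let $S_i$ be the normalization in $K$ of the reduced closure of $\pi(z_i)$. By \ref{fact:normalize}, $S_i\to M$ is a finite arc. Its closed point goes to $\xi$, and hence into $X$.

Purity and \ref{it:closed} make $M'\times_M S_i$ proper over $S_i$. After we enlarge $K$, and $S_i$ with it, \ref{fact:valuative} extends the $K$-point to a section. This gives
\[
\sigma_i:S_i\longrightarrow M'\times_M S_i\longrightarrow M'.
\]
The first arrow is a base change of the diagonal of a separated Deligne--Mumford stack over $S_i$, and the second is a base change of $S_i\to M$. Thus $\sigma_i$ is finite, as is $\pi\sigma_i$. The images of the $\sigma_i$ are closed and contain all the generic points, so they cover $M'$. In particular $M'$ has finitely many points, $\pi$ is quasifinite, and $\dim M'\le1$.

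\smallskip
\textit{Step 3: Setting $t=0$.}
The cycle $\sigma_{i*}[S_i]$ is a positive multiple of $z_i$, so there are rational numbers $a_i$ with
\[
[M']=\sum a_i\,\sigma_{i*}[S_i],\qquad\text{whence, by \ref{it:degree},}\qquad d\,[M]=\sum a_i\,(\pi\sigma_i)_*[S_i].
\]
The function $t$ is nonzero on the integral scheme $S_i$; let $D_i$ be its zero locus. Lemma~\ref{lem:relations}, applied on $M'$ and on $M$, turns these two relations into
\[
[C']=\sum a_i\,\sigma_{i*}[D_i]\qquad\text{and}\qquad d\,[C]=\sum a_i\,(\pi\sigma_i)_*[D_i].
\]
Therefore $\pi_*[C']=d\,[C]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q:\mathfrak E\to X$ and $q':\mathfrak E'\to X'$ be the vector bundle stacks of the obstruction theories. The pullbacks $q^*$ and $q'^*$ are isomorphisms of Chow groups \cite[Proposition~4.3.2]{Kresch}, and by definition they carry the virtual classes to the classes of $C_{X/Y}\subseteq\mathfrak E$ and $C_{X'/Y'}\subseteq\mathfrak E'$.

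By hypothesis (5), $\mathfrak E'=\mathfrak E\times_X X'$, and the projection $h:\mathfrak E'\to\mathfrak E$ restricts to the morphism of Proposition~\ref{prop:cones}. Both cones have pure dimension $\dim Y$, so a component of $C_{X'/Y'}$ that dominates no component of $C_{X/Y}$ pushes forward to zero. The proposition thus gives an equality of cycles $h_*[C_{X'/Y'}]=d\,[C_{X/Y}]$.

For proper maps of Deligne--Mumford type to stacks with affine stabilizers, such as $f$ and $h$, pushforward of cycles extends to rational Chow groups and commutes with flat pullback \cite[Theorem~B.17 and Proposition~B.18]{BS}. Hence $q^*$ sends both $f_*[X'/Y']^{\vir}$ and $d\,[X/Y]^{\vir}$ to $d\,[C_{X/Y}]$, and they are equal.
\end{proof}

\begin{remark}
Purity enters only in Step~2. The two squares of Example~\ref{ex:counter} show its two roles: for the punctured line $\sigma_i$ does not exist, and for the doubled origin it exists but is not finite.
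\end{remark}

\begin{remark}\label{rem:flat}
The argument in \cite[\S2]{HW} takes the normalization $R$ of $\OO_{M,\xi}$ to be a discrete valuation ring and $M'\times_M\Spec R$ to be flat over it. This needs an additional argument when $M$ is not normal at $\xi$. For example, let $Y=\Spec k[u^2,u^3]$, $Y'=\Spec k[u]$, and $I=(u^2)$. Near $\xi$ the function $u^2/t$ is invertible and $\pi$ is $Y'\times\Gm\to Y\times\Gm$. So
\[
M'\times_M\Spec R=\Spec\bigl(R\otimes_{\OO_{M,\xi}}R\bigr)
\]
has generic fiber of degree $1$ and special fiber of degree $2$, and is not flat. Step~2 asks this fiber product only for a section. Singularities, multiple branches and nilpotents are all accounted for by \eqref{eqn:length}.
\end{remark}

\appendix

\section{Cycles and degrees}\label{sec:degree}

We use the definitions of \cite{Fulton, Vistoli}. A cycle on a noetherian Deligne--Mumford stack $Z$ is a rational combination of points, each standing for its reduced closure. The fundamental cycle $[Z]$ counts each generic point with the length of the local ring of an \'etale chart there. A quasifinite morphism $\varphi$ with $\varphi(z)=w$ acts by
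\[
\varphi_*z=[\kappa(z):\kappa(w)]\,\frac{|\Aut w|}{|\Aut z|}\,w,
\]
where $\kappa$ is the field of the residual gerbe and $\Aut$ is the geometric stabilizer. This is functorial and commutes with \'etale base change. For a finite map $\varphi:\Spec N\to\Spec B$, a minimal prime $\pp$ of $B$ has coefficient $\ell_{B_\pp}(N_\pp)$ in $\varphi_*[\Spec N]$.

\begin{definition}\label{def:degree}
Let $\varphi:Z\to W$ be a morphism, locally of finite type, from a Deligne--Mumford stack to a scheme. It has \emph{degree $d$ over} a generic point $w$ if, after base change to $\Spec\OO_{W,w}$, it is quasifinite and $\varphi_*[Z]=d\,[W]$. It has \emph{degree $d$} if this holds over every generic point. When $W$ is an Artin stack, we test the condition on a smooth cover.
\end{definition}

Degree is invariant under flat base change, so the cover does not matter. Indeed, flat maps send generic points to generic points. A point $z$ over $w$ contributes $\ell(N)/\bigl(n\,\ell(\OO_{W,w})\bigr)$ to $d$, where $\Spec N$ is an artinian \'etale chart of degree $n$ at $z$ and lengths are taken over $\OO_{W,w}$. A flat local extension of artinian rings multiplies both lengths by the same factor and leaves $n$ alone.

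If $W$ is generically reduced, $d$ is the degree of the generic fibers, as in \cite[Appendix~A]{HW}. Otherwise the multiplicities of $W$ must be counted as above, as the case $X=Y$ of Theorem~\ref{thm:main} shows.

\end{document}
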